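# Optimal bounds on the average fidelity of a quantum measurement from basis-state data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magesan and Cappellaro proposed a scalable lower bound on the average fidelity of a noisy projective measurement, conditional on an unproved inequality. We prove that inequality and obtain a stronger bound from the same data. For every list of assignment probabilities in dimension $d$, the new bound is within $5/d$ of the best possible, while the earlier one falls short by order $d^{-1/2}$ at fixed assignment error. For small errors it has the optimal coefficient $1/2$ in place of $d/(d+1)$. We find the exact worst-case fidelity whenever the assignment error is a multiple of $1/d$ less than one, and extend this to projectors of higher rank. We also give an unconditional bound for measurements with output states, and show that no protocol making $o(\sqrt d)$ uses of the device has an asymptotically better worst-case guarantee.

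## I. Introduction

Every quantum computation ends with a measurement, and error correction relies on many intermediate ones. A measuring device can be described completely by detector tomography [2,3], but the cost is exponential in the number of qubits. A cheaper test is to prepare the basis states that the device should distinguish and record how often it identifies them. This test involves no superpositions, so one must ask what it guarantees for other inputs.

Magesan and Cappellaro [1] posed this question for the *average measurement fidelity* $\bar F$. This is the classical fidelity between the ideal and actual outcome distributions, used earlier in Ref. [4], averaged over all pure inputs. They derived a lower bound on $\bar F$ from an assumed inequality between Haar integrals. They supported the assumption with a qualitative argument, a sufficient condition for one qubit, and single-qubit numerics. They left open its general validity, projectors of higher rank, and output states that depend on the input.

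Later work has mostly concerned other figures of merit. These include process fidelities and diamond distances of instruments [5,6], and average total-variation distances [7]. The assignment fidelity itself can be verified efficiently [8], and product inputs suffice for several entangled bases [9]. We know of no later proof or sharpening of the bound of Ref. [1].

Here we determine how much basis-state data imply about $\bar F$ in two settings:

1. Only the outcome probabilities matter. We prove a stronger bound with no assumption on the noise, and identify worst-case devices.
2. The output states matter too. We show that the formula of Ref. [1] fails without its additional hypothesis, and replace it with one that holds for every instrument.

The main tool taken from elsewhere is a Gaussian correlation inequality of Barthe and Cordero-Erausquin [10]. It lets us treat the POVM elements one at a time, and each is then controlled by a one-dimensional integral.

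Section II fixes notation. Section III states the bound and the protocol, and Sec. IV gives the derivation. Section V treats optimality and higher ranks, Sec. VI output states, and Sec. VII resources. Section VIII concludes. Readers who want only the formulas can turn to Eqs. (5), (16) and (18).

## II. Measurement model and figure of merit

Let $d\ge2$. The ideal measurement is a projection-valued measure (PVM) $\{\Pi_k\}$ on $\mathbb C^d$. The device implements an arbitrary POVM $\{E_k\}$ with the same outcomes. For a pure input, put $p_k=\langle\psi|\Pi_k|\psi\rangle$ and $q_k=\langle\psi|E_k|\psi\rangle$, and define

$$
F(\psi)=\Big(\sum_k\sqrt{p_kq_k}\Big)^2,\qquad \bar F=\int F(\psi)\,d\psi, \tag{1}
$$

where $d\psi$ is the Haar probability measure. We write

$$
u_k=\operatorname{tr}\Pi_kE_k,\qquad t_k=\operatorname{tr}E_k,\qquad s_k=t_k-u_k,
$$

$$
n=\sum_ku_k,\qquad m=d-n=\sum_ks_k,\qquad \epsilon=m/d .
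$$

The *assignment error* $\epsilon$ is the probability that a uniformly chosen basis state gives the wrong outcome.

Unless another rank is specified, $\Pi_k=|k\rangle\langle k|$. Then $u_k$ is the probability of identifying $|k\rangle$ correctly, and we set $S=\sum_k\sqrt{u_k}$. The conditional bound of Ref. [1] is

$$
lb=\frac{d+S^2}{d(d+1)}. \tag{2}
$$

## III. Bound and protocol for rank-1 PVMs

For $x=M+f$, with $M\ge0$ an integer and $0\le f<1$, let

$$
D_x(\tau)=(1+\tau)^M(1+f\tau).
$$

Put $\mu_a=\Gamma(a+\tfrac12)/\Gamma(a)$. For an integer $r\ge1$, define

$$
c_r(x)=\frac{\mu_r}{2\sqrt\pi}\int_0^\infty\Big(1-\frac1{D_x(\tau)}\Big)\frac{d\tau}{\tau^{3/2}(1+\tau)^{r+1/2}}. \tag{3}
$$

At integers this has the closed form (Sec. IV C)

$$
c_r(M)=r\prod_{j=1}^M\frac{2r+2j}{2r+2j-1}-r. \tag{4}
$$

Finally, let $\kappa(x)=\min\{x/4,\,c_1(x)\}$ and $x_+=\max\{x,0\}$. We will see that $\kappa(x)=x/4$ for $x\le4$, and that $\kappa(x)\ge\frac12\sqrt{\pi x}-1$ for all $x$.

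**Theorem 1.** *For every rank-1 PVM and every POVM,*

$$
\bar F\ \ge\ lb^*(S,m):=\frac{d+S^2+2(S-1)_+\,\kappa(m)}{d(d+1)}. \tag{5}
$$

Thus Eq. (2) is always valid, and Eq. (5) is strictly stronger whenever $S>1$ and $m>0$. The experiment is that of Ref. [1], with different processing of the data.

**Goal:** A lower bound on $\bar F$ that holds with probability at least $1-\delta$.

**Protocol:**

*Step 1.* Draw $K$ labels $k_1,\dots,k_K$ independently and uniformly.

*Step 2.* For each $i$, prepare and measure $|k_i\rangle$ a total of $L$ times. Let $\hat u_i$ be the fraction of outcomes equal to $k_i$.

*Step 3.* With $\eta=\sqrt{\ln(2/\delta)/(2K)}$, compute

$$
\hat S=d\Big(\frac1K\sum_i\sqrt{\hat u_i}-\eta\Big)_+,\qquad
\hat m=d\Big(\frac1K\sum_i(1-\hat u_i)-\eta\Big)_+ .
$$

*Step 4.* Report $lb^*(\hat S,\hat m)$.

The values of $K$ and $L$ needed for a given accuracy do not depend on $d$ (Sec. VII A).

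## IV. Derivation of the bound

Let $g$ be a standard complex Gaussian vector in $\mathbb C^d$. The variables $X_k=|g_k|^2$ are independent exponentials of mean one. The direction of $g$ is Haar distributed and independent of its length, and

$$
\mathbb E\,\langle g|A|g\rangle\langle g|B|g\rangle=\operatorname{tr}A\operatorname{tr}B+\operatorname{tr}AB. \tag{6}
$$

For projectors of any rank, define

$$
Y_k=\sqrt{\langle g|\Pi_k|g\rangle\langle g|E_k|g\rangle},\qquad y_k=\mathbb EY_k .
$$

Homogeneity and Jensen's inequality give

$$
d(d+1)\bar F=\sum_k\mathbb EY_k^2+\sum_{k\ne l}\mathbb EY_kY_l,
\qquad
\sqrt{\bar F}\ge\int\!\sqrt F\,d\psi=\frac1d\sum_ky_k. \tag{7}
$$

### A. The diagonal terms

If $\Pi_k$ has rank $r_k$, Eq. (6) gives

$$
\mathbb EY_k^2=r_kt_k+u_k. \tag{8}
$$

When all ranks equal $r$, these terms sum to $rd+n$.

### B. The cross terms

The assumption of Ref. [1] is that $\mathbb EY_kY_l\ge\sqrt{u_ku_l}$ for rank one and $k\ne l$. This has a short proof. We may suppose $u_k,u_l>0$. Put $|v_k\rangle=E_k|k\rangle/\sqrt{u_k}$. Cauchy–Schwarz gives $\langle g|E_k|g\rangle\ge|\langle v_k|g\rangle|^2$, so

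$$
Y_kY_l\ge|\langle g|A|g\rangle\langle g|B|g\rangle|,\qquad A=|k\rangle\langle v_k|,\quad B=|v_l\rangle\langle l| .
$$

Since $\operatorname{tr}A\operatorname{tr}B=\sqrt{u_ku_l}$ and $\operatorname{tr}AB=0$, the claim follows from Eq. (6).

To go further we use the following result.

**Correlation inequality** (Ref. [10], Theorem 1). *Let $h_1,h_2$ be continuous plurisubharmonic functions on $\mathbb C^d$ of polynomial growth. If $h_1(e^{i\theta}z)=h_1(z)$ for all $\theta$ and $z$, then $\mathbb E[h_1(g)h_2(g)]\ge\mathbb Eh_1(g)\,\mathbb Eh_2(g)$.*

The function $Y_k(z)=\|\Pi_kz\otimes E_k^{1/2}z\|$ is the norm of a holomorphic map, so it is plurisubharmonic. It is also phase invariant and grows at most quadratically. Hence

$$
\mathbb EY_kY_l\ge y_ky_l. \tag{9}
$$

### C. The functions $c_r$ and $\kappa$

We use the standard representation

$$
\sqrt x=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-\tau x})\,\tau^{-3/2}d\tau . \tag{10}
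$$

The number $\mu_a$ is the expected square root of a Gamma variable of shape $a$. It increases with $a$ and satisfies $\mu_a\mu_{a+1/2}=a$. Averaging Eq. (10) over that variable gives the first identity below, and the second is a Beta integral:

$$
\int_0^\infty\frac{1-(1+\tau)^{-a}}{\tau^{3/2}}\,d\tau=2\sqrt\pi\,\mu_a,
\qquad
\int_0^\infty\frac{d\tau}{\tau^{1/2}(1+\tau)^{a+1/2}}=\frac{\sqrt\pi}{\mu_a}. \tag{11}
$$

The first identity gives $r+c_r(M)=\mu_r\mu_{r+M+1/2}$, which is Eq. (4).

The concave function $\sum_i\ln(1+\tau\lambda_i)$ attains its minimum over a polytope at a vertex. Therefore

$$
\prod_i(1+\tau\lambda_i)\ge D_x(\tau)\quad\text{if }0\le\lambda_i\le1\text{ and }\sum_i\lambda_i=x. \tag{12}
$$

**Lemma 1.**

(i) *The function $c_r$ is nondecreasing and subadditive, and $c_r(x)\le x/2$.*

(ii) *There is an $x_0\in(4,5)$ with $\kappa(x)=x/4$ for $x\le x_0$ and $\kappa(x)=c_1(x)$ for $x\ge x_0$. The function $\kappa$ is nondecreasing, subadditive and $\frac14$-Lipschitz.*

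(iii) *For all $x\ge0$, $\kappa(x)\ge\frac12\sqrt{\pi x}-1$.*

*Proof.* (i) Equation (12) implies $D_{x+x'}\le D_xD_{x'}$. Hence

$$
1-D_{x+x'}^{-1}\le(1-D_x^{-1})+(1-D_{x'}^{-1}),
$$

which gives subadditivity. The function $c_r$ is continuous with $c_r(0)=0$, and for $0<f<1$,

$$
0<c_r'(M+f)=\frac{\mu_r}{2\sqrt\pi}\int_0^\infty\frac{\tau^{-1/2}\,d\tau}{(1+\tau)^{r+M+1/2}(1+f\tau)^2}\le\frac{\mu_r}{2\mu_{r+M}}\le\frac12 .
$$

(ii) This derivative shows that $c_1$ is concave between consecutive integers. It also shows that $c_1'\le8/35<1/4$ beyond $x=3$. By Eq. (4), the values of $c_1(x)-x/4$ at $x=0,\dots,5$ are

$$
0,\quad\tfrac1{12},\quad\tfrac1{10},\quad\tfrac{11}{140},\quad\tfrac2{63},\quad-\tfrac{31}{924}.
$$

These facts give $x_0$, monotonicity and the Lipschitz bound. If $x,x'\ge x_0$, subadditivity follows from (i). If, say, $x'\le x_0$, then $\kappa(x+x')\le\kappa(x)+x'/4=\kappa(x)+\kappa(x')$.

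(iii) With $M=\lfloor x\rfloor$ we have $1+c_1(x)\ge\mu_1\mu_{M+3/2}\ge\frac12\sqrt{\pi(M+1)}$. Also $1+x/4\ge\sqrt x$. ∎

### D. A single POVM element

**Lemma 2.** *Let $\Pi$ be a projector of rank $r\ge1$ and let $0\le E\le I$. Put $u=\operatorname{tr}\Pi E$, $t=\operatorname{tr}E$, $s=t-u$ and*

$$
y=y(\Pi,E)=\mathbb E\sqrt{\langle g|\Pi|g\rangle\langle g|E|g\rangle}.
$$

*Then $y\ge u+c_r(s)$. If $r=1$, then also $y\ge\sqrt u+\kappa(s)$.*

*Proof.* Let $C=(I+\tau E)^{-1}$. A Gaussian change of variables gives

$$
\mathbb E\big[\|\Pi g\|\,e^{-\tau\langle g|E|g\rangle}\big]=\det C\cdot\mathbb E\Big(\sum_{i=1}^r\gamma_iX_i\Big)^{1/2},
$$

where the $\gamma_i$ are the eigenvalues of $\Pi C\Pi$ on the range of $\Pi$. The last expectation is symmetric and concave in the $\gamma_i$, so it is at most $\mu_r\sqrt{\operatorname{tr}(\Pi C)/r}$. Apply Eq. (10) to $\langle g|E|g\rangle$ and use Tonelli's theorem:

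$$
y\ge\frac{\mu_r}{2\sqrt\pi}\int_0^\infty\left[1-\frac{\sqrt{\operatorname{tr}(\Pi C)/r}}{\det(I+\tau E)}\right]\frac{d\tau}{\tau^{3/2}}. \tag{13}
$$

Equality holds when the $\gamma_i$ coincide for every $\tau$, in particular when $r=1$.

*Case $t\ge r$.* Put $e=1-u/r$. Convexity of $\lambda\mapsto(1+\tau\lambda)^{-1}$ on $[0,1]$ gives $C\le I-\frac{\tau}{1+\tau}E$. Hence

$$
\sqrt{\operatorname{tr}(\Pi C)/r}\le\sqrt{\frac{1+e\tau}{1+\tau}}\le\frac{1+e\tau/2}{\sqrt{1+\tau}} .
$$

By Eq. (12), $\det(I+\tau E)\ge(1+\tau)^rD_{t-r}(\tau)$. Insert both estimates into Eq. (13), and use $D_{t-r}\ge1$ in the term proportional to $e$. Equation (11) then yields

$$
y\ge r+c_r(t-r)-\frac{r-u}{4r}. \tag{14}
$$

Now

$$
r-\frac{r-u}{4r}\ge u+\frac{r-u}2\ge u+c_r(r-u).
$$

Since $s=(r-u)+(t-r)$, subadditivity proves the first claim. For $r=1$,

$$
1-\frac{1-u}4=\frac{1+u}2+\frac{1-u}4\ge\sqrt u+\kappa(1-u),
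$$

and the second claim follows from $c_1\ge\kappa$ and subadditivity of $\kappa$.

*Case $t<r$.* The vertices of $\{\lambda\in[0,1]^d:\sum_i\lambda_i\le r\}$ have entries $0$ and $1$. So $E$ is a convex combination of projectors $P$ of rank at most $r$. For $P\ne0$, apply Eq. (14) with $P$ as the projector and $\Pi$ as the POVM element. This gives

$$
y(\Pi,P)\ge\tfrac34\operatorname{tr}P+\tfrac14\operatorname{tr}\Pi P,
$$

which also holds for $P=0$. Since $y$ is concave in $E$, we get $y\ge u+\frac34s\ge u+c_r(s)$.

For $r=1$ the case $t=0$ is trivial. If $0<t<1$, apply the first case to $E/t$:

$$
y=\sqrt t\;y(\Pi,E/t)\ge\sqrt t\Big(\sqrt{u/t}+\frac{s}{4t}\Big)\ge\sqrt u+\frac s4 .\qquad∎
$$

### E. Proof of Theorem 1

Suppose $y_k\ge a_k+\beta_k$, with $0\le a_k\le\alpha$ and $\beta_k\ge0$. Let $A=\sum_ka_k$. Expanding and discarding the products $\beta_k\beta_l$ gives

$$
\sum_{k\ne l}y_ky_l\ge A^2-\sum_ka_k^2+2(A-\alpha)_+\sum_k\beta_k. \tag{15}
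$$

By Lemma 2 we may take $a_k=\sqrt{u_k}$, $\beta_k=\kappa(s_k)$ and $\alpha=1$. Subadditivity gives $\sum_k\beta_k\ge\kappa(m)$. Equations (7)–(9) now imply

$$
d(d+1)\bar F\ge(d+n)+(S^2-n)+2(S-1)_+\kappa(m).\qquad∎
$$

## V. Optimality of the bound

We will use the following identity for an exponential variable $X$ of mean one. It follows from integration by parts:

$$
\mathbb E[(X-1)G(X)]=\mathbb E[XG'(X)]. \tag{$*$}
$$

### A. Prescribed assignment probabilities

**Theorem 2.** *For every $(u_1,\dots,u_d)\in[0,1]^d$, some POVM with these assignment probabilities has $\bar F\le lb^*+5/d$.*

*Proof.* Take

$$
E_1=u_1\Pi_1+\sum_{k\ge2}(1-u_k)\Pi_k,\qquad E_2=u_2\Pi_2+(1-u_1)\Pi_1,
$$

and $E_k=u_k\Pi_k$ for $k\ge3$. Then $Y_k\le\sqrt{u_k}X_k+Z_k$, where

$$
Z_1=\Big(X_1\sum_{k\ge2}(1-u_k)X_k\Big)^{1/2},\qquad Z_2=\sqrt{X_1X_2},
$$

and $Z_k=0$ otherwise. Put $z=\frac12\sqrt{\pi m}$. We have $\mathbb EZ_2=\pi/4$, while Jensen's inequality and Cauchy–Schwarz give $\mathbb EZ_1\le z$ and $\mathbb EZ_1Z_2\le\sqrt d$.

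For $i=1,2$, the function $Z_i$ is nondecreasing and homogeneous of degree $\frac12$ in $(X_k)_{k\ne i}$. Equation $(*)$ and Euler's identity therefore give

$$
\mathbb E\Big[Z_i\sum_{k\ne i}\sqrt{u_k}X_k\Big]\le\big(S-\sqrt{u_i}+\tfrac12\big)\mathbb EZ_i .
$$

From Eqs. (7) and (8),

$$
d(d+1)\bar F\le d+S^2+(2S+1)z+\tfrac\pi2d+2\sqrt d .
$$

We have $2S+1\le2(S-1)_++3$, $z\le\kappa(m)+1$ and $z\le\sqrt d$. Consequently

$$
d(d+1)(\bar F-lb^*)\le2(d-1)+\tfrac\pi2d+5\sqrt d\le5(d+1),
$$

where the last step uses $5\sqrt d\le d+25/4$. ∎

For comparison, fix $0<\epsilon<1$ and let $d$ grow. Lemma 1(iii) and $S\ge n$ give

$$
lb^*-lb\ge(1-\epsilon)\sqrt{\pi\epsilon/d}-O(1/d).
$$

Equation (5) thus recovers the whole term of order $d^{-1/2}$ that Eq. (2) misses.

### B. The exact worst case, and projectors of higher rank

**Theorem 3.**

(a) *Suppose all $\Pi_k$ have rank $r$, and $m\le d-r$. Then*

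$$
\bar F\ge\frac{n(n+1)+rm+2(n-r)\,c_r(m)}{d(d+1)}. \tag{16}
$$

*If $m$ is a multiple of $r$, this is the exact minimum over POVMs with assignment error $m/d$.*

(b) *Let $r=1$ and $5\le m\le d-1$. Write $m=M+f$ with $M=\lfloor m\rfloor$, and set $S_m=d-M-1+\sqrt{1-f}$. The minimum of $\bar F$ at assignment error $m/d$ lies between $lb^*(S_m,m)$ and $lb^*(S_m,m)+1/[5d(d+1)]$.*

(c) *For projectors of arbitrary nonzero ranks, $\bar F\ge[1+d(1-\epsilon)^2]/(1+d)$.*

*Proof.* (a) Use Eq. (15) with $a_k=u_k$, $\beta_k=c_r(s_k)$ and $\alpha=r$. Since $\sum_ku_k^2\le rn$ and $c_r$ is subadditive,

$$
d(d+1)\bar F\ge(rd+n)+(n^2-rn)+2(n-r)c_r(m),
$$

which is Eq. (16).

For $m=Mr$, consider the device that merges $M+1$ outcomes:

$$
E_1=\Pi_1+\dots+\Pi_{M+1},\qquad E_2=\dots=E_{M+1}=0, \tag{17}
$$

with $E_k=\Pi_k$ otherwise. The $Y_k$ are independent, so Eq. (9) is an equality. Equation (13) is also an equality and gives $y_1=r+c_r(m)$. The other $y_k$ equal $u_k\in\{0,r\}$. Every step above is therefore tight.

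(b) The concave function $S$ is minimized over $\{u\in[0,1]^d:\sum_ku_k=d-m\}$ at a vertex, so $S\ge S_m$. Theorem 1 gives the lower estimate, with $\kappa(m)=c_1(m)$.

If $f=0$, Eq. (17) attains it. Otherwise, modify Eq. (17) by moving $f\Pi_{M+2}$ from $E_{M+2}$ to $E_1$. Then $y_1=1+c_1(m)$ by Eq. (13), and $y_k=\sqrt{u_k}$ for $k\ne1$. The only dependent pair is $Y_1$ and $Y_{M+2}=\sqrt{1-f}\,X_{M+2}$. By $(*)$, its covariance is

$$
\sqrt{1-f}\;f\,\partial_f\mathbb EY_1=f\sqrt{1-f}\;c_1'(m).
$$

Thus $d(d+1)[\bar F-lb^*(S_m,m)]$ equals twice this covariance. Since $c_1'(m)\le1/4$, it is at most $1/(3\sqrt3)<1/5$.

(c) Lemma 2 gives $y_k\ge u_k$. By Eq. (8),

$$
\mathbb EY_k^2-u_k^2-t_k=u_k(r_k-u_k)+(r_k-1)s_k\ge0 .
$$

Equations (7) and (9) now give $d(d+1)\bar F\ge d+n^2$. ∎

In the exact cases, the worst device is diagonal in the measurement basis. Coherence in the POVM elements cannot lower the fidelity further. Part (a) includes measurements of independent stabilizer generators, whose projectors have equal rank.

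### C. Small errors and the single-qubit case

For very small errors, the worst case is instead a rotation of the basis, to leading order.

**Proposition 4.** *As $m\to0$, uniformly in $d$,*

$$
1-lb=\Big(\frac d{d+1}+o(1)\Big)\epsilon,\qquad 1-lb^*=\Big(\frac12+o(1)\Big)\epsilon .
$$

*If $E_k=V^\dagger\Pi_kV$ with $V$ unitary, then also $1-\bar F=(\frac12+o(1))\epsilon$.*

*Proof.* The first two statements follow from $S=d-m/2+O(m^2)$ and $\kappa(m)=m/4$.

For the third, Eqs. (11) and (13) give

$$
1-y_k=\frac14\int_0^\infty\frac{\sqrt{1+(1-u_k)\tau}-1}{[\tau(1+\tau)]^{3/2}}\,d\tau=\Big(\frac14+o(1)\Big)(1-u_k),
$$

by dominated convergence. Hence $\int(1-\sqrt F)\,d\psi=(\frac14+o(1))\epsilon$.

Choose the phases of the rows of $V$ so that $V_{kk}=\sqrt{u_k}$. Then $B=I-(V+V^\dagger)/2$ is positive semidefinite, with $\operatorname{tr}B=d-S\le m$. Moreover,

$$
1-\sqrt F=\tfrac12\sum_k(\sqrt{p_k}-\sqrt{q_k})^2\le\tfrac12\|(V-I)\psi\|^2=\langle\psi|B|\psi\rangle .
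$$

Equation (6) gives $\int(1-\sqrt F)^2d\psi\le2\epsilon^2$. The result follows from $1-F=2(1-\sqrt F)-(1-\sqrt F)^2$. ∎

For a qubit with $u_1=u_2=u\ge1/4$, Theorem 1 reads

$$
1-\bar F\le\frac{(1-u)(5-2\sqrt u)}6 .
$$

The bound of Ref. [1] is $2(1-u)/3$. At $u=0.99$ the certified error falls from about $0.0067$ to about $0.0050$.

## VI. Rank-1 PVMs with output states

Let the device be an instrument $\{\mathcal E_k\}$, that is, a family of completely positive maps on the same system whose sum preserves the trace. Its POVM is $E_k=\mathcal E_k^\dagger(I)$. Write $\psi=|\psi\rangle\langle\psi|$.

Reference [1] uses the Haar average $\bar F_{\rm out}$ of the fidelity between $\sum_k\mathcal E_k(\psi)$ and $\sum_kp_k\Pi_k$. If the classical outcome is retained as well, the average fidelity is

$$
\bar F_{\rm ins}=\int\Big(\sum_k\sqrt{p_k\,\langle k|\mathcal E_k(\psi)|k\rangle}\Big)^2d\psi .
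$$

Discarding the outcome cannot decrease fidelity, so $\bar F_{\rm out}\ge\bar F_{\rm ins}$.

When $u_k>0$, put $\rho_k=\mathcal E_k(\Pi_k)/u_k$, $F_k=\langle k|\rho_k|k\rangle$ and $Q_k=\operatorname{tr}E_k\rho_k$. When $u_k=0$, put $F_k=Q_k=0$. Repeating the noisy measurement estimates $Q_k$, but it does not give $F_k$.

### A. The earlier formula needs its extra hypothesis

The bound of Ref. [1] on $\bar F_{\rm out}$ is Eq. (2) with $u_k$ replaced by $u_kQ_k$. It assumes input-independent output states and $F_k\ge Q_k$.

The last assumption cannot be dropped. Consider an ideal qubit measurement along an axis tilted by an angle $\alpha$, where $\cos\alpha=1-2\epsilon$. Here $Q_k=1$, so the formula gives $1-2\epsilon/3$.

Let $z$ and $z'$ be the components of the input Bloch vector along the two axes. The output fidelity is

$$
\tfrac12\Big[1+zz'\cos\alpha+\sqrt{(1-z^2)(1-z'^2)}\Big]=F(\psi)-\epsilon zz' .
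$$

The mean of $zz'$ is $\frac13\cos\alpha$. Proposition 4 gives $\bar F_{\rm out}=1-\frac56\epsilon+o(\epsilon)$, which is below $1-2\epsilon/3$ for small $\epsilon$.

### B. A bound for every instrument

**Protocol:** Prepare a uniformly random basis state and apply the device twice. Record a success if both outcomes equal the prepared label, and repeat.

The success probability is $R=\frac1d\sum_ku_kQ_k$. Such two-shot statistics are a standard diagnostic of nondemolition readout [11].

**Theorem 5.** *Every instrument satisfies*

$$
\bar F_{\rm out}\ge\bar F_{\rm ins}\ge(2R-1)_+^2. \tag{18}
$$

*For each integer $0\le j\le d/2$, some instrument with $R=1-j/d$ has $\bar F_{\rm ins}\le(2R-1)^2+1/[4(d+1)]$.*

*Proof.* Apply Lemma 2 to $\Pi_k$ and $\mathcal E_k^\dagger(\Pi_k)$, and use Jensen's inequality as in Eq. (7). This gives

$$
\sqrt{\bar F_{\rm ins}}\ge\frac1d\sum_k\sqrt{u_kF_k}.
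$$

Since $\sum_kt_k=d$, it suffices to prove

$$
2u_kQ_k\le t_k+\sqrt{u_kF_k}. \tag{19}
$$

If $u_k\le\frac12$, then $2u_kQ_k\le Q_k\le t_k$. Suppose instead that $u_k>\frac12$. For a unit vector $\phi$ with $|\langle k|\phi\rangle|=w$, the nonzero eigenvalues of $\Pi_k+|\phi\rangle\langle\phi|$ are among $1\pm w$. This operator is therefore at most $I+w|v\rangle\langle v|$, where $v$ is a top eigenvector. Taking the trace against $E_k$ gives

$$
u_k+\langle\phi|E_k|\phi\rangle\le t_k+w .
$$

Averaging over a decomposition of $\rho_k$ gives $u_k+Q_k\le t_k+\sqrt{F_k}$. Since $(2u_k-1)(1-Q_k)\ge0$,

$$
2u_kQ_k\le u_k+Q_k-(1-u_k)\le t_k+\sqrt{F_k}-(1-u_k)\le t_k+u_k\sqrt{F_k}.
$$

This proves Eq. (19).

For the last statement, choose $j$ disjoint pairs $(a,a')$. Set $\mathcal E_a(\sigma)=\operatorname{tr}[(\Pi_a+\Pi_{a'})\sigma]\,\Pi_{a'}$ and $\mathcal E_{a'}=0$, and keep all other outcomes ideal. Then $R=1-j/d$, and only unpaired outcomes contribute to $\bar F_{\rm ins}$. With $x=2R-1$, Eq. (6) gives

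$$
\bar F_{\rm ins}=\frac{(d-2j)(d-2j+1)}{d(d+1)}=x^2+\frac{x(1-x)}{d+1}.\qquad∎
$$

## VII. Resource analysis

### A. Number of trials

In the protocol of Sec. III, the $\hat u_i$ are independent. They satisfy $\mathbb E(1-\hat u_i)=m/d$ and, by Jensen's inequality, $\mathbb E\sqrt{\hat u_i}\le S/d$. Hoeffding's inequality gives $\hat S\le S$ and $\hat m\le m$ with probability at least $1-\delta$. Since $lb^*$ is nondecreasing in both arguments, the output is a valid lower confidence bound for every $K$ and $L$.

Conditional on a label $k$ with $u_k>0$,

$$
\mathbb E\big|\sqrt{\hat u_i}-\sqrt{u_k}\big|\le\frac{\mathbb E|\hat u_i-u_k|}{\sqrt{u_k}}\le L^{-1/2}.
$$

The left side vanishes if $u_k=0$. Using the other two Hoeffding tails as well, with probability at least $1-2\delta$ we have

$$
0\le S-\hat S\le d(2\eta+L^{-1/2}),\qquad 0\le m-\hat m\le2d\eta .
$$

On $[0,d]^2$, the Lipschitz constants of $lb^*$ in $S$ and $m$ are at most $5/(2d)$ and $1/(2d)$. The output is then within $6\eta+\frac52L^{-1/2}$ of $lb^*$.

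The quantities $\epsilon$ and $R$ in Eqs. (16) and (18) are Bernoulli means. Each can be estimated to accuracy $\eta$, with confidence $1-\delta$, from $\lceil\ln(2/\delta)/(2\eta^2)\rceil$ trials.

### B. Limits on other protocols

Superposed, entangled or adaptively chosen inputs do not give a better scalable guarantee in the worst case. Consider any protocol that uses the device at most $N$ times and receives only its classical outcomes. Call it *sound* if its output $\hat F\in[0,1]$ satisfies $\Pr[\hat F\le\bar F]\ge1-\delta$ for every POVM, where $0<\delta<\frac12$.

**Theorem 6.** *Let $a\in[0,1]^d$ and $\Delta=\sum_j(1-a_j)\Pi_j$. The POVM $E_k^0=a_k\Pi_k+\Delta/d$ has $a_k\le u_k\le a_k+1/d$. On this device, every sound protocol satisfies*

$$
\sqrt{\hat F}\le\sqrt{lb}+\frac N{\sqrt{\delta d}}
$$

*with probability at least $1-2\delta$.*

*Proof.* We use the birthday argument familiar from distribution testing. Let $J=\lfloor N^2/\delta\rfloor$, and let $T$ be a list of $J$ independent uniform labels, with empirical distribution $\nu$. Define $E_k^T=a_k\Pi_k+\nu_k\Delta$.

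Both devices can be realized by measuring ideally and reporting the true outcome $j$ with probability $a_j$. Otherwise $E^0$ reports a fresh uniform label, and $E^T$ reports the entry of $T$ at a uniformly random position.

Draw the $N$ positions in advance. They are distinct except with probability at most $N^2/(2J)\le\delta$. When they are distinct, the corresponding entries are independent and uniform. So the law of $\hat F$ under $E^0$ is within total variation $\delta$ of its law under $E^T$ averaged over $T$.

For every $T$ we have $q_k\le a_kp_k+\nu_k$. Hence

$$
\sqrt{F(\psi)}\le\sum_k\sqrt{a_k}\,p_k+\Big(\sum_{k:\nu_k>0}p_k\Big)^{1/2}.
$$

By Eq. (6), the $L^2(d\psi)$ norm of the first term is at most $\sqrt{lb}$, with $lb$ evaluated for $E^0$. The norm of the second is at most $\sqrt{J/d}$. Thus every $E^T$ has $\sqrt{\bar F}\le\sqrt{lb}+N/\sqrt{\delta d}$. Soundness and the total-variation estimate finish the proof. ∎

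The obstruction applies even when the true fidelity is well above the bound. For constant $a_k$, every $E_k^0$ has trace one, so Eqs. (7) and (14) give $\bar F\ge1-\epsilon/2$. Yet $o(\sqrt d)$ uses can certify only $1-\epsilon+o(1)$.

## VIII. Discussion

Basis-state data certify the average measurement fidelity for arbitrary noise. The bound of Ref. [1] holds unconditionally, and Eq. (5) improves it at no experimental cost. No bound based on the assignment probabilities can exceed Eq. (5) by more than $5/d$, and its small-error coefficient is optimal. When the assignment error is that of a device that merges outcomes, this device is exactly the worst one. Two consecutive measurements also certify the output states, however they depend on the input.

Some questions remain. We have not found the exact minimum for noninteger $m$. Theorem 3(b) locates it to within $1/[5d(d+1)]$ for $5\le m\le d-1$, but does not cover smaller $m$, where the worst case changes from a rotation to a merging of outcomes. We do not claim that Theorem 3(c) is optimal, or that Eq. (18) is optimal for $\bar F_{\rm out}$. Finally, the protocols assume trusted basis-state preparation and independent, identical uses of the device. Sharp bounds that allow for preparation errors would be a useful next step.
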